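\documentclass{amsart}
\usepackage{enumerate}
\usepackage{mathtools}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\en}{End}
\DeclareMathOperator{\id}{id}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OQ}{\overline{\Q}}
\newcommand{\GQ}{G_{\Q}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ac}[2]{{}^{#1}{#2}}

\title{Strongly modular models of $\Q$-curves via cyclotomic units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\Q$-curves; quadratic twists; strong modularity; cyclotomic units}

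\begin{document}

\begin{abstract}
By a theorem of Bruin and Ferraguti, a $\Q$-curve without complex multiplication has a strongly modular model exactly when one of its models is completely defined over an abelian number field. We give a short and elementary deduction of this theorem from the criterion of Guitart and Quer. In place of the Brauer group of $\Q$, we apply Hilbert's theorem~90 to two products of conjugates of a purely imaginary unit. The proof constructs the model, over an explicit field. We also observe that the condition in the theorem just says that the $j$-invariant generates an abelian number field.
\end{abstract}

\maketitle

\section{Introduction}

An elliptic curve over $\OQ$ is a \emph{$\Q$-curve} if it is isogenous to each of its Galois conjugates. In this paper the term is reserved for curves without complex multiplication (CM). By the work of Ribet \cite{rib} and of Khare and Wintenberger \cite{kw}, these are the non-CM elliptic curves covered by some modular curve $X_1(N)$. The $L$-function, however, depends on the choice of a model over a number field, and it need not factor into $L$-functions of newforms of weight~$2$. Models for which it does are called \emph{strongly modular}.

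Guitart and Quer \cite{gq11,gq14} characterized strongly modular models by three conditions: the base field is abelian, the curve is completely defined over it, and a certain $2$-cocycle is symmetric (see section~\ref{curves}). Bruin and Ferraguti showed that the third condition can be achieved by a change of model whenever the first two hold.

\begin{theorem}[{\cite[Theorem 1.1]{bf}}]\label{main}
For a $\Q$-curve $E$, the following are equivalent:
\begin{enumerate}[i)]
\item some model of $E$ over a number field is strongly modular;
\item some model of $E$ is completely defined over an abelian number field.
\end{enumerate}
\end{theorem}

Their proof turns the choice of a twist into an embedding problem. It then computes the symmetric classes in $\mathrm{H}^2(\gal(\Q^{\mathrm{ab}}/\Q),\{\pm1\})$, and uses local invariants and the Albert--Brauer--Hasse--Noether theorem to match them with the $2$-torsion of the Brauer group of~$\Q$. Another route is to split the cocycle, as Ribet \cite{rib} and Quer \cite{que} do, by Tate's theorem that $\mathrm{H}^2(\gal(\OQ/\Q),\OQ^\times)$ vanishes for the trivial action. This moves the difficulty into Tate's theorem, which again rests on class field theory.

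The proof given here also starts from the criterion of Guitart and Quer. After that it needs only Galois theory and basic facts about isogenies and cyclotomic fields, chiefly that $1-w$ is a unit when $w$ is a root of unity whose order has two distinct prime factors. It involves no Brauer groups, local fields or obstruction theory, and not even the Kronecker--Weber theorem. Unlike the proof in \cite{bf}, it is effective.

The task is to find a square root of a cyclotomic number on which the commutators of $\gal(\OQ/\Q)$ act by prescribed signs (Proposition~\ref{realization}). That such numbers exist is known, and the closest earlier work is that of Anderson \cite{and}. Building on Das \cite{das}, he exhibits them as square roots of monomials in sines, by means of the universal ordinary distribution and a family of combinatorial identities. He also points out that their existence follows from Fr\"ohlich's theory of central extensions \cite{fro}; see \cite{ber} for more on extensions of this kind. The use of cyclotomic units, one pair of primes at a time, comes from Das and Anderson, and our commutator computation is an instance of Anderson's ``Log Wedge Formula''. The simplification is that we never look for a product formula for the radicand $\gamma$. We write down only the quotients $\ac{\sigma}{\gamma}/\gamma$ for two automorphisms $\sigma$, and the required sign then comes from a telescoping product.

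Section~\ref{groups} contains two standard lemmas. In section~\ref{curves} we state the criterion of Guitart and Quer and express it in terms of invariant differentials. Theorem~\ref{main} is proved in section~\ref{proof}. Section~\ref{complements}, which is not needed for the proof, restates the theorem in terms of the $j$-invariant and closes with an example.

\section*{Notation and conventions}

Number fields are subfields of $\OQ\subset\C$; they are called Galois, abelian or cyclic if they are so over $\Q$. We put $\GQ\coloneqq\gal(\OQ/\Q)$, and $\zeta_n$ is a primitive $n$-th root of unity. A \emph{unit} of a number field is a unit of its ring of integers.

Galois actions are written as left superscripts, and complex conjugation as a bar. For an automorphism $\sigma$ of order $r$ we put $\Nm_\sigma(x)\coloneqq\prod_{i=0}^{r-1}\ac{\sigma^i}{x}$. Functions on a quotient of $\GQ$ are also regarded as functions on $\GQ$.

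\section{Group extensions and Hilbert's theorem 90}\label{groups}

Both lemmas of this section are classical; we include the proofs because they are short.

\begin{definition}
An \emph{alternating pairing} on a finite abelian group $G$ is a map $e\colon G\times G\to\{\pm1\}$ that is multiplicative in each variable and satisfies $e(\sigma,\sigma)=1$ for all $\sigma\in G$.
\end{definition}

Two homomorphisms $\chi,\chi'\colon G\to\F_2$ define an alternating pairing
$$(\chi\wedge\chi')(\sigma,\tau)\coloneqq(-1)^{\chi(\sigma)\chi'(\tau)+\chi(\tau)\chi'(\sigma)}.$$
If $G$ is an $\F_2$-vector space with coordinates $\chi_1,\dots,\chi_r$, then every alternating pairing on $G$ is a product of some of the $\chi_k\wedge\chi_l$ with $k<l$, as one sees by evaluating on pairs of basis vectors.

\begin{lemma}\label{commutator}
Let $1\to C\to\widetilde G\to G\to1$ be a central extension, with $G$ finite abelian and $C$ a subgroup of\/ $\Q^\times$. Then taking commutators of lifts defines an alternating pairing on $G$. In particular, if $\xi\colon G\times G\to\Q^\times$ is a $2$-cocycle for the trivial action, then $\xi(\sigma,\tau)/\xi(\tau,\sigma)$ is an alternating pairing.
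\end{lemma}

\begin{proof}
The commutator $[x,y]=xyx^{-1}y^{-1}$ lies in $C$ and depends only on the images of $x$ and $y$ in $G$. Since $C$ is central, $[xx',y]=x[x',y]x^{-1}[x,y]=[x,y][x',y]$, and likewise in the second variable. The values therefore have finite order in $\Q^\times$, so they are $\pm1$. For the last claim, take the extension defined by $\xi$.
\end{proof}

\begin{lemma}[Hilbert's theorem 90]\label{h90}
Let $F$ be a Galois number field with group $\langle\sigma\rangle\times\langle\tau\rangle$. Suppose that $\alpha,\beta\in F^\times$ satisfy
$$\Nm_\sigma(\alpha)=\Nm_\tau(\beta)=1\quad\text{and}\quad\alpha\cdot\ac{\sigma}{\beta}=\beta\cdot\ac{\tau}{\alpha}.$$
Then there is $\gamma\in F^\times$ with $\ac{\sigma}{\gamma}=\alpha\gamma$ and $\ac{\tau}{\gamma}=\beta\gamma$.
\end{lemma}

\begin{proof}
Let $r$ and $s$ be the orders of $\sigma$ and $\tau$. By hypothesis, the additive maps $S(x)=\ac{\sigma}{x}/\alpha$ and $T(x)=\ac{\tau}{x}/\beta$ of $F$ satisfy $S^r=T^s=\id$ and $ST=TS$. Hence every value of $\sum_{i=0}^{r-1}\sum_{j=0}^{s-1}S^iT^j$ is fixed by $S$ and $T$. Some value is non-zero, because the automorphisms $\sigma^i\tau^j$ are linearly independent over $F$.
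\end{proof}

\section{Strongly modular elliptic curves and their twists}\label{curves}

We now set up the objects that appear in Theorem~\ref{main}. The description by invariant differentials follows Quer \cite{que}.

\begin{definition}
An elliptic curve $E$ over a number field $K$ is \emph{strongly modular} if $L(E/K,s)$ is a product of $L$-functions of weight~$2$ newforms for groups $\Gamma_1(N)$. A $\Q$-curve over a Galois number field $K$ is \emph{completely defined} over $K$ if every $\OQ$-isogeny between two of its conjugates is defined over $K$.
\end{definition}

Let $E$ be a $\Q$-curve over a Galois number field $K$, and pick a $\OQ$-isogeny $\mu_\sigma\colon\ac{\sigma}{E}\to E$ for each $\sigma\in\gal(K/\Q)$. If $E$ is completely defined over $K$, then
$$\xi(\sigma,\tau)\coloneqq\mu_\sigma\circ\ac{\sigma}{\mu_\tau}\circ\mu_{\sigma\tau}^{-1}\in(\en(E)\otimes\Q)^\times=\Q^\times$$
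is a $2$-cocycle on $\gal(K/\Q)$. As in \cite{bf}, modular forms enter only through the following criterion.

\begin{theorem}[{Guitart--Quer \cite[Theorem 2.3]{gq11}}]\label{criterion}
An elliptic curve $E$ without CM over a number field $K$ is strongly modular if and only if $K$ is abelian, $E$ is a $\Q$-curve completely defined over $K$, and $\xi(\sigma,\tau)=\xi(\tau,\sigma)$ for all $\sigma,\tau\in\gal(K/\Q)$.
\end{theorem}

We write all curves in the form $y^2=x^3+Ax+B$. For an isogeny $\mu$ between two such curves without CM, define $\lambda(\mu)\in\OQ^\times$ by $\mu^*(dx/y)=\lambda(\mu)\,dx/y$. The function $\lambda$ is multiplicative and Galois-equivariant, and it sends multiplication by $n$ to $n$. An isogeny with given source and target is determined by $\lambda(\mu)$, so an isogeny between curves over $K$ is defined over $K$ if and only if $\lambda(\mu)\in K$. If $\mu$ and $\mu'$ have the same source and target, then composing each with the dual of $\mu$ gives an integer, and it follows that
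\begin{equation}\label{ratio}
\lambda(\mu')/\lambda(\mu)\in\Q^\times,\qquad\bigl(\lambda(\mu')/\lambda(\mu)\bigr)^2=\deg\mu'/\deg\mu.
\end{equation}

Put $\lambda_\sigma\coloneqq\lambda(\mu_\sigma)$. By \eqref{ratio}, every isogeny $\mu\colon\ac{\sigma}{E}\to\ac{\tau}{E}$ has $\lambda(\mu)\in\Q^\times\lambda_\sigma/\lambda_\tau$. Thus \emph{$E$ is completely defined over $K$ if and only if all $\lambda_\sigma$ lie in $K$}. In that case $\xi(\sigma,\tau)=\lambda_\sigma\cdot\ac{\sigma}{\lambda_\tau}/\lambda_{\sigma\tau}$. If moreover $K$ is abelian, then
\begin{equation}\label{pairing}
e_E(\sigma,\tau)\coloneqq\frac{\xi(\sigma,\tau)}{\xi(\tau,\sigma)}=\frac{\lambda_\sigma\cdot\ac{\sigma}{\lambda_\tau}}{\lambda_\tau\cdot\ac{\tau}{\lambda_\sigma}}
\end{equation}
is an alternating pairing on $\gal(K/\Q)$ by Lemma~\ref{commutator}, and by Theorem~\ref{criterion} the curve $E/K$ is strongly modular if and only if $e_E=1$.

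Finally, let $z\in\OQ^\times$ and $\gamma=z^2$. The twist $E^\gamma\colon y^2=x^3+\gamma^2Ax+\gamma^3B$ comes with the isomorphism $\varphi\colon E\to E^\gamma$, $(x,y)\mapsto(z^2x,z^3y)$, for which $\lambda(\varphi)=1/z$. For every $g\in\GQ$ we obtain an isogeny
\begin{equation}\label{twist}
\mu'_g\coloneqq\varphi\circ\mu_g\circ(\ac{g}{\varphi})^{-1}\colon\ac{g}{(E^\gamma)}\to E^\gamma,\qquad\lambda'_g\coloneqq\lambda(\mu'_g)=\lambda_g\cdot\ac{g}{z}/z.
\end{equation}

\section{Construction of strongly modular models}\label{proof}

In Theorem~\ref{main}, the implication from i) to ii) is part of Theorem~\ref{criterion}. We prove the converse in the following sharper form.

\begin{theorem}\label{effective}
Let $E$ be a $\Q$-curve completely defined over an abelian number field $K$, and let $N$ be $8$ times the product of the odd primes that ramify in $K$. Then there is $\gamma\in\Q(\zeta_N)^\times$ such that $E^\gamma$ is strongly modular over $K(\zeta_N)$.
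\end{theorem}

Formulas \eqref{pairing} and \eqref{twist} indicate what to ask of $z=\sqrt\gamma$.

\begin{definition}
Let $F$ be an abelian number field. A number $z\in\OQ^\times$ \emph{realizes} a map $e\colon\GQ\times\GQ\to\{\pm1\}$ \emph{over $F$} if
$$z^2\in F,\qquad\ac{g}{z}/z\in F,\qquad\ac{gh}{z}=e(g,h)\cdot\ac{hg}{z}\qquad\text{for all }g,h\in\GQ.$$
\end{definition}

This property persists when $F$ is enlarged. If $z$ and $z'$ realize $e$ and $e'$ over $F$, then $zz'$ realizes $ee'$ over $F$.

An imaginary cyclic number field has even degree, so its Galois group has a unique surjection onto $\F_2$, which we call its \emph{quadratic character}. The next lemma is the main step of the proof.

\begin{lemma}\label{key}
Let $F_1$ and $F_2$ be imaginary cyclic number fields with $F_1\cap F_2=\Q$, and let $\chi_1$ and $\chi_2$ be their quadratic characters. If $F=F_1F_2$ has a unit $u$ with $\overline u=-u$, then $\chi_1\wedge\chi_2$ is realized over $F$.
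\end{lemma}

\begin{proof}
Write $\gal(F/\Q)=\gal(F_1/\Q)\times\gal(F_2/\Q)=\langle\sigma\rangle\times\langle\tau\rangle$, with $\sigma$ of order $2m$ and $\tau$ of order $2n$. Complex conjugation is $\sigma^m\tau^n$, so $\ac{\sigma^m}{u}=-\ac{\tau^n}{u}$. Put
$$a\coloneqq\prod_{j=0}^{n-1}\ac{\tau^j}{u},\qquad b\coloneqq\prod_{i=0}^{m-1}\ac{\sigma^i}{u}.$$
Then $\ac{\tau}{a}/a=\ac{\tau^n}{u}/u$ and $\ac{\sigma}{b}/b=\ac{\sigma^m}{u}/u$, and therefore
\begin{equation}\label{sign}
a\cdot\ac{\sigma}{b}=-\,b\cdot\ac{\tau}{a}.
\end{equation}
Since $F$ is totally imaginary, the unit $u$ has norm $+1$ to $\Q$. We have $\Nm_\tau(u)=a\cdot\ac{\tau^n}{a}=\pm a\cdot\ac{\sigma^m}{a}$. As $\sigma$ has even order, applying $\Nm_\sigma$ gives $1=\Nm_\sigma(a^2)$. By symmetry, $\Nm_\tau(b^2)=1$. Together with the square of \eqref{sign}, this allows us to apply Lemma~\ref{h90} to $a^2$ and $b^2$. We get $\gamma\in F^\times$ with
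$$\ac{\sigma}{\gamma}=a^2\gamma,\qquad\ac{\tau}{\gamma}=b^2\gamma.$$

Let $z=\sqrt\gamma$, and extend $\sigma$ and $\tau$ to $\OQ$. Then $\ac{\sigma}{z}=\varepsilon az$ and $\ac{\tau}{z}=\varepsilon'bz$ for some signs $\varepsilon,\varepsilon'$, so by \eqref{sign}
$$\ac{\sigma\tau}{z}=\varepsilon\varepsilon'\,a\cdot\ac{\sigma}{b}\cdot z=-\varepsilon\varepsilon'\,b\cdot\ac{\tau}{a}\cdot z=-\ac{\tau\sigma}{z}.$$
The line $Fz$ is stable under $\sigma$, $\tau$ and $\gal(\OQ/F)$, hence under $\GQ$. Thus $F(z)$ is Galois over $\Q$, and $\gal(F(z)/F)$ is a central subgroup, which embeds in $\{\pm1\}$ through its action on $Fz$. It follows that $z$ realizes over $F$ the commutator pairing $e$ on $\gal(F/\Q)$ given by Lemma~\ref{commutator}. We have just seen that $e(\sigma,\tau)=-1$. An alternating pairing on $\langle\sigma\rangle\times\langle\tau\rangle$ is determined by its value at $(\sigma,\tau)$, so $e=\chi_1\wedge\chi_2$.
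\end{proof}

\begin{proposition}\label{realization}
Let $K$ and $N$ be as in Theorem~\ref{effective}. Every alternating pairing $e$ on $\gal(K/\Q)$ is realized over $\Q(\zeta_N)$.
\end{proposition}

\begin{proof}
Consider the imaginary cyclic fields
$$\Q(\sqrt{-1}),\qquad\Q(\sqrt{-2}),\qquad\Q(\zeta_p)\quad\text{for the odd primes }p\mid N.$$
They lie in $\Q(\zeta_N)$, and any two of them intersect in $\Q$. Their quadratic characters $\chi_1,\dots,\chi_r$ are coordinates on the $\F_2$-vector space $\gal(M/\Q)$, where $M$ is generated by $\sqrt{-1}$ and the square roots of the primes dividing $N$. The value $e(g,h)$ depends only on the classes of $g$ and $h$ in $\gal(K/\Q)$ modulo squares, that is, on their action on the quadratic subfields of $K$. These subfields lie in $M$. Hence $e$ can be viewed as an alternating pairing on $\gal(M/\Q)$, and it is a product of some of the $\chi_k\wedge\chi_l$ with $k<l$.

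By Lemma~\ref{key}, it now suffices to find a purely imaginary unit in the compositum of any two fields of the list. If one of them is $\Q(\sqrt{-1})$, take $u=\sqrt{-1}$. Otherwise one of them is $\Q(\eta)$ with $\eta=\zeta_q$ for an odd prime $q$. The other contains $\zeta-\zeta^{-1}$, where $\zeta=\zeta_8$ if the field is $\Q(\sqrt{-2})$, and $\zeta=\zeta_p$ if it is $\Q(\zeta_p)$. Take the purely imaginary number
$$u\coloneqq(\zeta-\zeta^{-1})-(\eta-\eta^{-1})=\zeta\,(1-\zeta^{-1}\eta)(1+\zeta^{-1}\eta^{-1}).$$
Each of the last two factors has the form $1-w$, where $w$ is a root of unity whose order has two distinct prime factors. For each prime factor $\ell$ of that order, $1-w$ divides $1-\zeta_\ell$ and hence $\ell$. So $1-w$ is a unit, and so is $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{effective}]
By Proposition~\ref{realization}, some $z$ realizes $e_E$ over $F=\Q(\zeta_N)$. Put $\gamma=z^2$. The curve $E^\gamma$ is defined over the abelian number field $L=KF$. The numbers $\lambda'_g=\lambda_g\cdot\ac{g}{z}/z$ of \eqref{twist} lie in $L$, so $E^\gamma$ is completely defined over $L$. Letting $g$ and $h$ run through a set of representatives for $\gal(L/\Q)$ in $\GQ$, we find from \eqref{pairing} that
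$$e_{E^\gamma}(g,h)=\frac{\lambda'_g\cdot\ac{g}{\lambda'_h}}{\lambda'_h\cdot\ac{h}{\lambda'_g}}=\frac{\lambda_g\cdot\ac{g}{\lambda_h}}{\lambda_h\cdot\ac{h}{\lambda_g}}\cdot\frac{\ac{gh}{z}}{\ac{hg}{z}}=e_E(g,h)^2=1.$$
By Theorem~\ref{criterion}, $E^\gamma$ is strongly modular over $L$. This proves Theorem~\ref{effective}, and with it Theorem~\ref{main}.
\end{proof}

\section{Twists of $\Q$-curves with abelian $j$-invariant}\label{complements}

In \cite[\S4]{bf}, condition ii) of Theorem~\ref{main} is reformulated as two requirements: the field $\Q(j(E))$ is abelian, and a certain cohomology class becomes trivial over $\Q^{\mathrm{ab}}$. The second turns out to follow from the first. The argument is close to Quer's computation of the sign of $\xi$ in \cite{que}.

\begin{corollary}
A $\Q$-curve $E$ has a strongly modular model if and only if\/ $\Q(j(E))$ is abelian.
\end{corollary}

\begin{proof}
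Every field of definition contains $j(E)$, so the condition is necessary by Theorem~\ref{criterion}. Conversely, suppose that $K=\Q(j(E))$ is abelian, and take $E$ to be defined over $K$. By \eqref{ratio}, the number $\lambda(\mu)^2/\deg\mu$ depends only on the source and target of $\mu$. It is also multiplicative and Galois-equivariant. Hence the numbers $c_\sigma\coloneqq\lambda_\sigma^2/\deg\mu_\sigma$ lie in $K^\times$ and satisfy $c_{\sigma\tau}=c_\sigma\cdot\ac{\sigma}{c_\tau}$. By Hilbert's theorem~90 for $K/\Q$, there is $\delta\in K^\times$ with $c_\sigma=\delta/\ac{\sigma}{\delta}$ for all $\sigma$. For the twist $E^\delta$, formula \eqref{twist} gives $(\lambda'_g)^2=\deg\mu_g$. Thus $E^\delta$ is completely defined over the abelian field obtained from $K$ by adjoining all $\sqrt{\deg\mu_\sigma}$, and Theorem~\ref{main} applies.
\end{proof}

The proof of Theorem~\ref{effective} works for any abelian field $F$ over which $e_E$ is realized, and this can be smaller than $\Q(\zeta_N)$.

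\begin{example}
Let $E$ be completely defined, but not strongly modular, over $K=\Q(\sqrt{-2},\sqrt{-3})$. Then $e_E$ is the unique non-trivial alternating pairing on $\gal(K/\Q)$. Apply Lemma~\ref{key} with $F_1=\Q(\sqrt{-2})$, $F_2=\Q(\sqrt{-3})$ and $u=\sqrt{-2}-\sqrt{-3}$. Here $m=n=1$, so $a=b=u$ and $u^2=2\sqrt6-5$. Both $\sigma$ and $\tau$ change the sign of $\sqrt6$, and
$$2-\sqrt6=(2\sqrt6-5)(2+\sqrt6).$$
We may therefore take $\gamma=2+\sqrt6$, and $E^\gamma$ is strongly modular over $K$. This is the twist that appears, for a particular family of curves, in the introduction of \cite{gq14}.
\end{example}

\end{document}
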